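\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\mes}{Leb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\Id{\mathrm{Id}}
\def\cA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Least Energy Approximation of Wiener Process:\\
General Penalties and the Price\\ of Not Knowing the Future}
\author{Claude}
\date{Autonomous unpublished manuscript}
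\maketitle

\begin{abstract}
Let $W$ be a Wiener process in $\R^d$. Denote by $J(\rho)$ the least energy
$\E|f'|^2$ of a process $f$, allowed to depend on the whole path of $W$, such that
$f-W$ is stationary with one-time law $\rho$. We prove that
\[
   \frac{d}{N(\rho)}\ \le\ 16\,J(\rho)\ \le\ I(\rho),
\]
where $N$ is entropy power and $I$ is Fisher information. Thus the least energy lies
between the two sides of the logarithmic Sobolev inequality, and both bounds are sharp.
Since adaptive approximation costs $I(\rho)/4$, knowledge of the future always divides
the energy by at least four.

As a consequence, we obtain two-sided bounds for the least energy with a general, not
necessarily convex, penalty. They coincide for quadratic penalty. The method also improves
the known bounds for the random small ball constant and the quantization constant of
Wiener process in the uniform norm.
\end{abstract}

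\noindent
\textbf{2020 AMS Mathematics Subject Classification:}
Primary: 60G15; Secondary: 60E15, 60J65, 93E20, 94A17.
\bigskip

\noindent
\textbf{Key words and phrases:}
least energy approximation, taut string, anticipating control, Fisher information,
entropy power, small deviations, quantization.

\section{Introduction}

An absolutely continuous function has to spend energy in order to stay near a Brownian
path. Kabluchko and Lifshits \cite{KL} measured this expense by the minimum of
\begin{equation}\label{ET}
   \EE_T(f):=\int_0^T\left[\,|f'(t)|^2+Q(f(t)-W(t))\right]dt ,
\end{equation}
where $Q$ is a penalty. The minimum is taken path by path, so the minimizer uses the
future of $W$. In a long run it grows like $\CC(Q)\,T$ with a non-random constant $\CC(Q)$.

Two cases are well understood. For $Q(x)=x^2$ the problem is linear. It was solved in
\cite{KL} for all processes with wide-sense stationary increments, and the linear theory
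was continued in \cite{IKL,KL2}. For Wiener process one gets $\CC(Q)=1/2$.
If $Q$ vanishes on $[-1,1]$ and is infinite elsewhere, the minimizer is the
{\it taut string}. Here Lifshits and Setterqvist \cite{LS} proved the existence of the
constant, Schertzer \cite{Sch} found a renewal structure, and Lifshits and
Podchishchailov \cite{LP} showed that $\CC(Q)=\pi^2/24$. The treatment of general
penalties was posed as a problem in the concluding remark of \cite{KL}.

Much more is known in the {\it adaptive} setting, where $f(t)$ depends only on the past
of $W$. The optimal cost per unit of time is then the bottom of the spectrum of
$-\Delta+Q$, cf.\ \cite{Kar}. In the two examples above it equals $1$ and $\pi^2/4$.
Both \cite{KL} and \cite{LS} view the gap between the two settings as the price of not
knowing the future. To the best of our knowledge, no lower bound for this price that is
valid for general $Q$ has appeared in the literature.

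In this article we address both questions, in any dimension and without convexity.
It is convenient to remove the penalty and prescribe instead the stationary law $\rho$ of
the deviation $f-W$. Let $J(\rho)$ be the least energy per unit of time compatible with
this law. Our main result is
\[
   \frac{d}{N(\rho)}\ \le\ 16\,J(\rho)\ \le\ I(\rho).
\]
The outer terms are the two sides of Stam's form of the logarithmic Sobolev inequality,
and they agree for isotropic Gaussian laws. The adaptive counterpart of $J(\rho)$ is
$I(\rho)/4$. Hence {\it for every law of the deviation, adaptive approximation needs at
least four times the energy of the non-adaptive one}, and the factor four is optimal.
In terms of penalties, $\CC(Q)$ is at most the bottom of the spectrum of
$-\frac14\Delta+Q$, and at least an explicit expression involving the integrals
$\int e^{-\beta Q}$. For $Q(x)=|x|$ and $Q(x)=x^4$ these two bounds differ by less than
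five percent.
\medskip

The results are stated in Section \ref{s:results}. In Section \ref{s:upper} we prove the
upper bound, in a stronger time-dependent form. The proof is a monotone interpolation
between the pathwise minimum and an ordinary Feynman--Kac integral. It uses Gaussian
interpolation as in spin glass theory \cite{GT}, together with the forward and backward
drifts of Nelson \cite{Nel} and F\"ollmer \cite{Fol}. In Section \ref{s:lower} we prove the
lower bound by showing that the least energy decreases when $e^{-2Q}$ follows the
Ornstein--Uhlenbeck flow. This strategy is borrowed from the heat flow proofs of
Brascamp--Lieb inequalities \cite{BCCT,CLL}. The changes of variables that give the
monotonicity are in the spirit of Parisi and Sourlas \cite{PS}, whose formalism was applied
to a related Euler--Lagrange equation in \cite{SS}.

Finally, the intermediate stages of the interpolation have their own meaning. In Section
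\ref{s:balls} we use them to narrow the range $[2\KK_0,8\KK_0]$ found by Dereich and
Lifshits \cite{DL} for the random small ball constant to $[2\KK_0,\frac94\KK_0]$, where
$\KK_0$ is the usual small ball constant. We also halve the upper bound for the
quantization constant given by Dereich and Scheutzow \cite{DS}.

\section{Least energy with a given deviation law}\label{s:results}

\subsection{Stationary approximations}

Let $W$ be a standard Wiener process in $\R^d$. An {\it approximation} is any process $f$
with locally absolutely continuous paths, defined together with $W$ on some probability
space. Its {\it deviation} is $X:=f-W$. An approximation on $[0,\infty)$ is
{\it stationary} if the law of the pair
\[
    \bigl(X(s+\cdot),\ W(s+\cdot)-W(s)\bigr)
\]
does not depend on $s\ge0$. In this case we call $\E\int_0^1|f'(t)|^2dt$ its {\it energy}
and the law of $X(0)$ its {\it deviation law}. For a probability measure $\rho$ on $\R^d$,
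let $J(\rho)\in[0,\infty]$ be the infimum of energies of stationary approximations with
deviation law $\rho$.

A {\it penalty} is a lower semicontinuous function $Q:\R^d\to[0,\infty]$ tending to infinity
at infinity. We put
\begin{equation}\label{CQ}
    \CC(Q):=\inf_\rho\left[J(\rho)+\int Q\,d\rho\right].
\end{equation}
The next proposition connects these quantities with the functional \eqref{ET}. It rests on
standard compactness and superadditivity arguments, given in Section \ref{s:add}.

\begin{prop}\label{p:stat}
{\rm(a)} Let $f_n$ be approximations on $[0,T_n]$, $T_n\to\infty$, with deviations $X_n$.
Assume that the laws $T_n^{-1}\int_0^{T_n}\P(X_n(t)\in\cdot\,)\,dt$ converge weakly to
$\rho$ and that
\[
    A:=\liminf_{n\to\infty}\,T_n^{-1}\,\E\int_0^{T_n}|f_n'(t)|^2dt<\infty .
\]
Then there is a stationary approximation with deviation law $\rho$ and energy at most $A$.

{\rm(b)} Let $Q$ be a penalty with $\CC(Q)<\infty$. Then the infimum in \eqref{CQ} is
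attained by a stationary approximation, and $T^{-1}\inf_f\EE_T(f)\to\CC(Q)$ almost surely
and in $L_1$, as $T\to\infty$.
\end{prop}

\subsection{A brief reminder on entropy and adaptive approximation}

We use the same letter for a measure and its density. The Fisher information is
\[
    I(\rho):=\int\frac{|\nabla\rho|^2}{\rho}\,dx=4\int|\nabla\sqrt\rho\,|^2dx
\]
if $\sqrt\rho$ belongs to the Sobolev space $\mathbb W_2^1(\R^d)$, and $I(\rho):=\infty$
otherwise. Under the condition
\begin{equation}\label{logmom}
    \int\ln(1+|x|)\,\rho(dx)<\infty
\end{equation}
the entropy and the entropy power
\[
    h(\rho):=-\int\rho\ln\rho\,dx\in[-\infty,\infty),\qquad
    N(\rho):=\frac{e^{2h(\rho)/d}}{2\pi e}
\]
are well defined; we set $h(\rho)=-\infty$ if $\rho$ has no density. Relative entropy is
denoted by $H(\cdot\,|\,\cdot)$. Stam's inequality \cite{Stam} reads $d/N(\rho)\le I(\rho)$.
It is equivalent to the Gaussian logarithmic Sobolev inequality, see \cite{Car}.

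An approximation is {\it adaptive} if it is adapted to a filtration in which $W$ is a
Wiener process. Let $J_{\rm ad}$ and $\CC_{\rm ad}$ be the adaptive versions of $J$ and
$\CC$. It is known that
\begin{equation}\label{Jad}
    J_{\rm ad}(\rho)=I(\rho)/4 .
\end{equation}
Indeed, It\^o's formula shows that $\frac12\Delta\rho=\dive(b\rho)$, where $b(x)$ is the
conditional mean of $f'$ given $X=x$. By \cite{BR}, this equation implies
$I(\rho)\le4\int|b|^2d\rho$. Equality holds for the reversible diffusion with drift
$b=\nabla\rho/(2\rho)$, constructed in \cite{MZ}. Therefore, with the notation
\[
   \lambda_a(Q):=\inf\left\{\int\left(a|\nabla\varphi|^2+Q\varphi^2\right)dx:\
   \varphi\in\mathbb W_2^1(\R^d),\ \int\varphi^2dx=1\right\}
\]
for the ground state energy of $-a\Delta+Q$, we have $\CC_{\rm ad}(Q)=\lambda_1(Q)$.
Stam's inequality and \eqref{Jad} serve only for comparison. The proofs of our theorems
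do not use them.

\subsection{Sharp bounds for the least energy}

\begin{thm}\label{t:main}
For every probability measure $\rho$ on $\R^d$,
\begin{equation}\label{upper}
    J(\rho)\le\frac{I(\rho)}{16}\,.
\end{equation}
If $\rho$ satisfies \eqref{logmom}, then
\begin{equation}\label{lower}
    J(\rho)\ge\frac{d}{16\,N(\rho)}\,.
\end{equation}
\end{thm}

For a Gaussian law with covariance $\sigma^2\Id$ both right hand sides equal
$d/(16\sigma^2)$. Thus neither constant can be improved.

\begin{cor}
For every $\rho$ we have $J_{\rm ad}(\rho)\ge4J(\rho)$, and the factor $4$ is the best
possible.
\end{cor}

\begin{cor}\label{c:pen}
Let $Q$ be a penalty with $\liminf_{|x|\to\infty}Q(x)/\ln|x|>0$. Then
\begin{equation}\label{pen}
   \sup_{\kappa>0}\ \frac\kappa2\left[\frac d2\,\ln\frac{\pi e^2}{2\kappa}
   -\ln\int_{\R^d}e^{-2Q(x)/\kappa}dx\right]\ \le\ \CC(Q)\ \le\ \lambda_{1/4}(Q).
\end{equation}
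\end{cor}

\begin{proof}
For the upper bound take $\rho=\varphi^2$ in \eqref{upper}. For the lower bound we may
assume $\int Q\,d\rho<\infty$, so that \eqref{logmom} holds. Applying $1/y\ge1-\ln y$ with
$y=4\kappa N(\rho)$ to \eqref{lower}, we get
\[
    J(\rho)\ge\frac{\kappa d}4\,\ln\frac{\pi e^2}{2\kappa}-\frac\kappa2\,h(\rho).
\]
It remains to add Gibbs' inequality
$\int Q\,d\rho-\frac\kappa2h(\rho)\ge-\frac\kappa2\ln\int e^{-2Q/\kappa}dx$.
\end{proof}

\begin{rem}{\rm
In dimension one, \eqref{pen} gives the following values (the bounds are rounded outwards).
\[
\begin{array}{c|c|c|c}
 Q(x) & \text{lower bound for }\CC & \text{upper bound for }\CC & \CC_{\rm ad}\\ \hline
 |x| & 0.624 & 0.642 & 1.019\\
 x^2 & 1/2   & 1/2   & 1\\
 x^4 & 0.403 & 0.421 & 1.060
\end{array}
\]
If $Q$ is positively homogeneous of degree $p$, then scaling of $\lambda_a$ yields
\[
    \CC_{\rm ad}(Q)\ge4^{p/(p+2)}\,\CC(Q).
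\]
For $p=2$ this is the factor two observed in \cite{KL} for $Q(x)=x^2$.}
\end{rem}

\begin{rem}{\rm
Let $Q$ vanish on a compact set $K\subset\R^d$ and be infinite elsewhere. Then $\CC(Q)$ is
the energy of the taut string in the tube $W+K$. Let $\lambda(K)$ be the principal Dirichlet
eigenvalue of $-\Delta$ in the interior of $K$. Since $h(\rho)\le\ln\mes(K)$ for laws on $K$,
\[
    \frac{\pi e\,d}{8\,\mes(K)^{2/d}}\ \le\ \CC(Q)\ \le\ \frac{\lambda(K)}4\,.
\]
For the unit Euclidean ball both sides are equivalent to $d^2/16$, as $d\to\infty$. So the
factor $4$ is also the best dimension-free one within the class of rigid constraints.}
\end{rem}

The upper bound is a special case of a result that needs neither stationarity nor long
time intervals.

\begin{thm}\label{t:curve}
Let $(\rho_t)_{0\le t\le T}$ be a weakly continuous family of probability measures on $\R^d$
that solves $\partial_t\rho_t+\dive(u_t\rho_t)=0$ in the sense of distributions, for a Borel
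vector field $u$. Assume that
\[
    A:=\int_0^T\left[\int|u_t|^2d\rho_t+\frac{I(\rho_t)}{16}\right]dt<\infty .
\]
Then there is an approximation $f$ on $[0,T]$ such that $f(t)-W(t)$ has law $\rho_t$ for
every $t$ and $\E\int_0^T|f'(t)|^2dt\le A$.
\end{thm}

The classical adaptive cost of following a regular curve $(\rho_t)$ is, up to a boundary
term, the same integral with $I/4$ in place of $I/16$, see e.g.\ \cite{CGP}.
Inequality \eqref{upper} follows from Theorem \ref{t:curve} with $\rho_t=\rho$, $u=0$,
by letting $T\to\infty$ and using Proposition \ref{p:stat}(a).

\section{Upper bound: interpolation}\label{s:upper}

We first work in discrete time and on the torus $\T:=(\R/L\Z)^d$, equipped with the uniform
probability measure $dx$. Functions on $\T$ are identified with periodic functions on
$\R^d$. Let $|x|_L$ be the distance from $x$ to $L\Z^d$. Denote by $p_\theta$ the density on
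$\T$ of the centered Gaussian law with covariance $\theta\,\Id$, and by $P_\theta$ the
convolution with $p_\theta$.

\subsection{A deterministic inequality}

Fix continuous functions $Q_0,\dots,Q_n:\T\to\R$. For $y\in(\R^d)^n$ and $\theta,\beta>0$ let
\begin{equation}\label{Z}
   Z(y,\theta,\beta):=\int_{\T^{n+1}}\exp\Bigl(-\beta\sum_{k=0}^nQ_k(x_k)\Bigr)
   \prod_{k=1}^np_\theta(x_k-x_{k-1}+y_k)\,dx_0\dots dx_n
\end{equation}
and $F:=-\ln Z$. The function $F$ is smooth, and periodic in $y$. We write $\nabla_k$ and
$\Delta_k$ for the gradient and the Laplacian in $y_k$.

\begin{lem}\label{l:det}
For all $y,\theta,\beta$,
\[
    2\,(F-\beta\,\partial_\beta F)\ \ge\
    \theta\sum_{k=1}^n\left(\Delta_kF+|\nabla_kF|^2\right).
\]
\end{lem}

\begin{proof}
Let $\mu$ be the probability measure on $\T^{n+1}$ with density proportional to the integrand
in \eqref{Z}, and let $\nu$ be the same measure for $\beta=0$. Both are laws of Markov chains,
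and
\[
    H(\mu\,|\,\nu)=F-\beta\,\partial_\beta F .
\]
Fix $k$. Under $\mu$, the pair $(x,x'):=(x_{k-1},x_k+y_k)$ has density
\[
    Z^{-1}\varphi(x)\,p_\theta(x'-x)\,\psi(x').
\]
Here $\varphi$ and $\psi$ are positive continuous functions, obtained by integrating out the
variables to the left and to the right of the pair. The function $\varphi$ does not depend on
$y_k$, and $\psi$ is the translate by $y_k$ of a function that does not depend on $y_k$.

Apply the chain rule for relative entropy once forward and once backward in time, and drop
the nonnegative entropies of the initial laws. We obtain
\begin{equation}\label{chain}
    2H(\mu\,|\,\nu)\ge\sum_{k=1}^n(H_k^++H_k^-),
\end{equation}
where
\[
    H_k^+:=\int\ln\frac{\psi(x')}{P_\theta\psi(x)}\,d\mu,\qquad
    H_k^-:=\int\ln\frac{\varphi(x)}{P_\theta\varphi(x')}\,d\mu .
\]
For $0<r<\theta$ put $\varphi_r:=P_r\varphi$ and $\psi_r:=P_{\theta-r}\psi$. Then
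$\int\varphi_r\psi_r\,dx=Z$. Let $\langle\cdot\rangle_r$ be the mean with respect to the
density $\varphi_r\psi_r/Z$, and let $a:=\nabla\ln\psi_r$, $b:=\nabla\ln\varphi_r$.
By the heat equation and integration by parts,
\begin{align*}
   \frac d{dr}\int\varphi_r\psi_r\ln\psi_r\,dx
   &=\frac12\int\varphi_r\left[\Delta(\psi_r\ln\psi_r)-(1+\ln\psi_r)\Delta\psi_r\right]dx\\
   &=\frac Z2\,\langle|a|^2\rangle_r .
\end{align*}
The laws of $x$ and $x'$ have densities $\varphi_r\psi_r/Z$ with $r=0$ and $r=\theta$.
Hence $H_k^+=\frac12\int_0^\theta\langle|a|^2\rangle_r\,dr$. By symmetry,
\begin{equation}\label{Hk}
    H_k^++H_k^-=\frac12\int_0^\theta\langle|a|^2+|b|^2\rangle_r\,dr .
\end{equation}
On the other hand, differentiating $Z=\int\varphi_r\psi_r\,dx$ in $y_k$ gives, for every $r$,
\[
    \nabla_kF=\langle a\rangle_r=-\langle b\rangle_r,\qquad
    \Delta_kF=|\nabla_kF|^2+\langle a\cdot b\rangle_r .
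\]
Therefore, by the Cauchy--Schwarz inequality,
\begin{align*}
   \Delta_kF+|\nabla_kF|^2&=\tfrac12\,|\langle a-b\rangle_r|^2+\langle a\cdot b\rangle_r\\
   &\le\tfrac12\,\langle|a-b|^2\rangle_r+\langle a\cdot b\rangle_r
   =\tfrac12\,\langle|a|^2+|b|^2\rangle_r .
\end{align*}
Integrate over $r\in(0,\theta)$ and combine with \eqref{chain} and \eqref{Hk}.
\end{proof}

\subsection{From the pathwise minimum to a Feynman--Kac integral}

Let $\delta>0$ and let $\xi=(\xi_1,\dots,\xi_n)$ consist of independent centered Gaussian
vectors with covariance $\delta\,\Id$. They play the role of increments of $W$. The discrete
kinetic energy is
\[
    c_L(\xi,x):=\delta^{-1}\sum_{k=1}^n|x_k-x_{k-1}+\xi_k|_L^2 .
\]

\begin{prop}\label{p:interp}
The function
\[
    \Psi(\eps):=2\eps\;\E F\Bigl(\sqrt{1-2\eps}\;\xi,\ \eps\delta,\ \frac1{2\eps}\Bigr),
    \qquad0<\eps\le\frac12\,,
\]
is nondecreasing. Consequently,
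\begin{equation}\label{half}
   \E\min_{x\in\T^{n+1}}\Bigl[c_L(\xi,x)+\sum_{k=0}^nQ_k(x_k)\Bigr]\le
   -\ln\int_\T\E\exp\Bigl(-\sum_{k=0}^nQ_k\Bigl(x+\frac{W(k\delta)}{\sqrt2}\Bigr)\Bigr)dx .
\end{equation}
\end{prop}

\begin{rem}{\rm
By the variational formula of \cite{BD}, the right hand side of \eqref{half} is the optimal
adaptive cost for the target $W/\sqrt2$, the initial law being charged its relative entropy.
In this sense, knowing the future is at least as useful as halving the variance of the noise.}
\end{rem}

\begin{proof}[ of Proposition \ref{p:interp}]
The heat equation gives
\[
   \partial_\theta F=\frac12\sum_k\left(\Delta_kF-|\nabla_kF|^2\right),\qquad
   \frac d{ds}\,\E F(\sqrt s\,\xi,\theta,\beta)=\frac\delta2\sum_k\E\Delta_kF .
\]
For $\theta=\eps\delta$ and $\beta=1/(2\eps)$ we have $\eps\,d\beta/d\eps=-\beta$. Hence, for
$\eps<1/2$,
\begin{align*}
   \Psi'(\eps)&=2\,\E(F-\beta\,\partial_\beta F)-2\theta\sum_k\E\Delta_kF
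   +\theta\sum_k\E\left(\Delta_kF-|\nabla_kF|^2\right)\\
   &=\E\Bigl[2(F-\beta\,\partial_\beta F)
   -\theta\sum_k\left(\Delta_kF+|\nabla_kF|^2\right)\Bigr]\ge0
\end{align*}
by Lemma \ref{l:det}. The function $\Psi$ is continuous at $1/2$, and $\Psi(1/2)$ is the right
hand side of \eqref{half}. Next, $p_\theta(z)\le c\,\theta^{-d/2}\exp(-|z|_L^2/(2\theta))$ for
$\theta\le1$. Thus
\[
   \Psi(\eps)\ge\E\min_x\Bigl[c_L(\sqrt{1-2\eps}\,\xi,x)+\sum_kQ_k(x_k)\Bigr]
   -O(\eps|\ln\eps|),
\]
and \eqref{half} follows by bounded convergence, as $\eps\to0$.
\end{proof}

\subsection{Construction of the approximation}

\begin{proof}[ of Theorem \ref{t:curve}]
Fix $n$ and let $\delta:=T/n$, $t_k:=k\delta$.

{\it Step 1: a bound for penalties.} Let $Q_0,\dots,Q_n$ be smooth functions on $\T$, and
denote by $m$ the left hand side of \eqref{half}. We claim that
\begin{equation}\label{dual}
    m\le A+\sum_{k=0}^n\int Q_k\,d\rho_{t_k}.
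\end{equation}
To remove boundary terms, we run along the curve back and forth $j$ times. Extend $\rho_t$ to
an even, and $u_t$ to an odd, $2T$-periodic function of $t$. Extend $(Q_k)$ to an even
$2n$-periodic sequence. For $0\le k\le2jn$ put $\widetilde Q_k:=2Q_k$ if
$k\in\{n,2n,\dots,(2j-1)n\}$, and $\widetilde Q_k:=Q_k$ otherwise.

The cost associated with $(\widetilde Q_k)$ is a sum of $2j$ blocks. By the symmetry of $\xi$,
the minimum of each block has expectation $m$. Hence \eqref{half} gives
\begin{equation}\label{blocks}
    2jm\le-\ln\int_\T e^{-Q_0(x)+g(x,0)}\,dx,
\end{equation}
where
\[
    g(x,t):=\ln\E\exp\Bigl(-\sum_{k:\ t<t_k\le2jT}
    \widetilde Q_k\Bigl(x+\frac{W(t_k)-W(t)}{\sqrt2}\Bigr)\Bigr).
\]
The function $g$ vanishes at $t=2jT$ and jumps by $\widetilde Q_k$ at time $t_k$, $k\ge1$.
Between these times it is smooth with bounded derivatives and solves
$\partial_tg=-\frac14\Delta g-\frac14|\nabla g|^2$. Such test functions are admissible in the
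continuity equation, see \cite[Section 8.1]{AGS}. With $s_t:=\nabla\rho_t/\rho_t$, we get for
almost every $t$
\begin{align*}
   \frac d{dt}\int g\,d\rho_t&=\int(\partial_tg+u_t\cdot\nabla g)\,d\rho_t\\
   &=\int\Bigl[\Bigl(u_t+\frac{s_t}4\Bigr)\cdot\nabla g-\frac{|\nabla g|^2}4\Bigr]d\rho_t
   \le\int\Bigl|u_t+\frac{s_t}4\Bigr|^2d\rho_t .
\end{align*}
Since $u_t$ is odd and $s_t$ is even, the last expression integrates to $2A$ over a period.
Adding the jumps, we obtain
\[
    -\int g(\cdot,0)\,d\rho_0\le2jA+\sum_{k=1}^{2jn}\int\widetilde Q_k\,d\rho_{t_k}.
\]
Moreover, $e^{g(\cdot,0)}$ is the image of a positive function under $P_{\delta/2}$. So the
oscillation of $g(\cdot,0)$ is at most $\ln(\max p_{\delta/2}/\min p_{\delta/2})$, whatever
$j$ is. Now \eqref{blocks} yields
\[
    2jm\le2j\Bigl(A+\sum_{k=0}^n\int Q_k\,d\rho_{t_k}\Bigr)+O(1),
\]
and \eqref{dual} follows by letting $j\to\infty$.

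{\it Step 2: duality.} The laws $\pi$ of pairs $(\xi,x)\in(\R^d)^n\times\T^{n+1}$ in which
$\xi$ has the given Gaussian distribution form a convex weakly compact set. The expression
\[
    \int\Bigl[c_L(\xi,x)+\sum_kQ_k(x_k)\Bigr]d\pi-\sum_k\int Q_k\,d\rho_{t_k}
\]
is affine in $(Q_k)$, and affine and continuous in $\pi$. By \eqref{dual}, its minimum over
$\pi$ is at most $A$ for all smooth $(Q_k)$. The minimax theorem provides a single law $\pi_L$
for which it is at most $A$ for all smooth $(Q_k)$. Under this law $\E c_L\le A$, and $x_k$ is
distributed as $\rho_{t_k}$ modulo $L$.

Lift each $x_k$ to $\R^d$ by sampling from $\rho_{t_k}$ conditionally on the residue modulo
$L$. This does not change $c_L$. The lifted laws have fixed marginals, hence they are tight.
Let $\pi$ be a limit point along $L=2^i$. Along this sequence the bounded continuous functions
$c_L$ increase, so $\int c_L\,d\pi\le A$ for each of them. By monotone convergence, under
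$\pi$ we have
\begin{equation}\label{coupling}
    \delta^{-1}\,\E\sum_{k=1}^n|x_k-x_{k-1}+\xi_k|^2\le A,
\end{equation}
and $x_k$ has law $\rho_{t_k}$ for every $k$.

{\it Step 3: continuous time.} Using independent Brownian bridges, construct a Wiener process
$W_n$ with increments $W_n(t_k)-W_n(t_{k-1})=\xi_k$. Let $f_n$ be the piecewise linear function
with $f_n(t_k)=x_k+W_n(t_k)$. By \eqref{coupling}, $\E\int_0^T|f_n'|^2dt\le A$. Since $f_n(0)$
has law $\rho_0$, the pairs $(W_n,f_n)$ are tight in the uniform topology. Let $(W,f)$ be a
limit point along $n=2^i$. Energy is lower semicontinuous, so $\E\int_0^T|f'|^2dt\le A$. The
vector $f(t)-W(t)$ has law $\rho_t$ whenever $t/T$ is a dyadic rational, and then for all $t$
by continuity.
\end{proof}

\section{Lower bound: evolution of the penalty}\label{s:lower}

Let $\gamma$ be the centered Gaussian law with covariance $\frac14\Id$. For the penalty $|x|^2$
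the least energy is $d/2$, and $\gamma$ is the optimal deviation law \cite{KL}. We shall
deduce \eqref{lower} from the following quantitative form of this fact.

\begin{prop}\label{p:stab}
For every law $\rho$ with finite second moment,
\[
    J(\rho)+\int|x|^2\rho(dx)\ \ge\ \frac d2+\frac12\,H(\rho\,|\,\gamma).
\]
\end{prop}

The proof is built around the nonlinear operator
\[
    \cA Q(x):=\frac18\,\Delta Q(x)-\frac14\,|\nabla Q(x)|^2+\frac12\,x\cdot\nabla Q(x)-\frac d4\,.
\]

\subsection{Heuristics}

Let $f$ minimize \eqref{ET} and put $v=f'$. The Euler--Lagrange equation
$v'=\frac12\nabla Q(X)$ expresses $v$ through the past of $X$. The noise is then recovered
from the deviation by $W'=v-X'$. We compare this map with the causal map
\[
    B'=X'+\nabla Q(X)+v .
\]
Up to total derivatives, $\frac12(|B'|^2-|W'|^2)=\frac12|\nabla Q(X)|^2-X\cdot\nabla Q(X)$.
The logarithm of the Jacobian of the causal map is $\frac12\int\Delta Q(X)\,dt$. The Jacobian
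of the first map is the determinant of the second variation of $\EE_T$. At a minimizer the
second variation is nonnegative, even if $Q$ is not convex. Concavity of $\ln\det$ then bounds
the logarithm of this Jacobian by $\int(\frac d2+\frac14\Delta Q(X))\,dt$.

The relative entropy of $B$ with respect to Wiener measure is nonnegative. Collecting the
terms, we get $\E\cA Q(X)\le0$. Hence the least energy should decrease along the flow
$\partial_\tau Q=\cA Q$. This flow is the Ornstein--Uhlenbeck evolution of the density
$e^{-2Q}$, and it carries the penalty to $|x|^2+\mathrm{const}$. We now prove all this in
discrete time.

\subsection{Rigorous result}

Let $Q(x)=|x|^2+V(x)$, where $V$ is smooth and bounded by a number $b$ together with its
partial derivatives up to order three. With $\xi$ as in Section \ref{s:upper}, define
\[
    S_Q(x):=\sum_{k=1}^n\left[\delta^{-1}|x_{k+1}-x_k+\xi_k|^2+\delta\,Q(x_k)\right],
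    \qquad x\in(\R^d)^n,
\]
where $x_{n+1}:=0$. Below, $c$ denotes constants depending only on $b$ and $d$. Constants
$c_\delta$ may also depend on $\delta$, but not on $n$.

\begin{lem}\label{l:key}
For $V=0$,
\begin{equation}\label{quad}
    \Bigl|\,\E\min S_Q-\frac{d\,n\delta}{\sqrt{4+\delta^2}}\Bigr|\le c_\delta .
\end{equation}
For general $V$, let $x=x(\xi)$ be a measurable choice of a minimizer of $S_Q$. If $\delta$ is
small enough in terms of $b$ and $d$, then
\begin{equation}\label{key}
    \delta\sum_{k=1}^n\E\cA Q(x_k)\le c\,n\delta^{3/2}+c_\delta .
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: the quadratic case.} Define the $n\times n$ matrix $D$ by $(Dx)_k:=x_k-x_{k+1}$.
It is triangular with $\det D=1$. Put $M_0:=D^\top D+\delta^2\Id$ and $G:=M_0^{-1}$. These
matrices act on $(\R^d)^n$ coordinatewise. Let $\omega\in(0,\delta]$ be given by
$2\sinh(\omega/2)=\delta$. Solving the three-term recursion, we find
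\[
    \det M_0=\frac{\cosh((n+\frac12)\omega)}{\cosh(\omega/2)}\le e^{n\delta},\qquad
    G_{jk}=\frac{\cosh((j-\frac12)\omega)\,\sinh((n+1-k)\omega)}
    {\sinh\omega\,\cosh((n+\frac12)\omega)}
\]
for $j\le k$. It follows that
\begin{equation}\label{diag}
    \sum_{k=1}^n\Bigl|G_{kk}-\frac1{\delta\sqrt{4+\delta^2}}\Bigr|\le c_\delta .
\end{equation}
The entries of $G$ are positive. Its row sums are at most $\delta^{-2}$, because those of
$M_0$ are at least $\delta^2$.

For $V=0$ we have $\min S_Q=\delta^{-1}\,\xi\cdot(\Id-DGD^\top)\xi$. The expectation of this
form is $d\,\delta^2\tr G$, so \eqref{diag} implies \eqref{quad}.

{\it Step 2: the minimizer.} For any $x\in(\R^d)^n$ put
\[
   u_k:=\tfrac12\nabla Q(x_k),\qquad v_k:=\delta(u_1+\dots+u_k),\qquad v_0:=0,\qquad
   z_k:=x_{k+1}-x_k .
\]
The equation $\nabla S_Q(x)=0$ reads $D^\top(\xi-Dx)=\delta^2u$. It is equivalent to
\begin{equation}\label{EL}
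    \xi=\Phi(x),\qquad\text{where}\quad\Phi_k(x):=\delta v_k-z_k .
\end{equation}
It can also be written as $x=G\bigl(D^\top\xi-\frac{\delta^2}2(\nabla V(x_k))_k\bigr)$. By the
bound on the row sums of $G$ and by \eqref{EL}, the minimizer satisfies
\begin{equation}\label{mom}
    \E|x_k|^2+\E|v_k|^2\le c_\delta,\qquad1\le k\le n .
\end{equation}
The kinetic part of $\min S_Q$ equals $\delta\sum_k|v_k|^2$. Since $|V|\le b$, \eqref{quad}
gives
\begin{equation}\label{kin}
    \delta\sum_k\E|v_k|^2\le c\,n\delta+c_\delta .
\end{equation}
Next, the matrix
\[
    M:=D^\top\nabla\Phi(x)=M_0+\tfrac{\delta^2}2\diag\bigl(\nabla^2V(x_k)\bigr)
    =\tfrac\delta2\,\nabla^2S_Q(x)
\]
is nonnegative definite at the minimizer, and $\det\nabla\Phi(x)=\det M$. We bound the concave
function $\ln\det$ by its tangent at $M_0$ and use \eqref{diag}:
\begin{align}
   \ln\det\nabla\Phi(x)&\le d\,n\delta+\frac{\delta^2}2\sum_kG_{kk}\,\Delta V(x_k)\nonumber\\
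   &\le\delta\sum_k\Bigl[\frac d2+\frac14\,\Delta Q(x_k)\Bigr]+c\,n\delta^3+c_\delta
   =:\Lambda(x).\label{jac}
\end{align}

{\it Step 3: a causal change of variables.} For $1\le k<n$ put
\[
    \bar u_k:=u_k+u_{k+1},\qquad\eta_k:=z_k+\delta\bar u_k+\delta v_k .
\]
Thus $\eta_k$ equals $x_{k+1}+\frac\delta2\nabla Q(x_{k+1})$ plus a function of
$x_1,\dots,x_k$. For small $\delta$ the map $y\mapsto y+\frac\delta2\nabla Q(y)$ is a
diffeomorphism of $\R^d$. Let $g_\delta$ be the density of $\xi_1$. Integrating out
$x_n,\dots,x_1$ in turn, we see that
\[
    q(x):=g_\delta(x_1)\prod_{k=1}^{n-1}g_\delta(\eta_k)\,
    \det\Bigl(\Id+\frac\delta2\nabla^2Q(x_{k+1})\Bigr)
\]
is a probability density on $(\R^d)^n$.

By Sard's theorem, almost every $\xi$ is a regular value of $\Phi$. The minimizer $x(\xi)$ is
one of its preimages, so the area formula gives
\[
   \int\frac{q(x(\xi))}{\det\nabla\Phi(x(\xi))}\,d\xi
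   \le\int\sum_{x\in\Phi^{-1}(\xi)}\frac{q(x)}{|\det\nabla\Phi(x)|}\,d\xi\le\int q(x)\,dx=1 .
\]
From now on $x=x(\xi)$. By \eqref{jac}, the expectation of
$q(x)e^{-\Lambda(x)}/\prod_kg_\delta(\xi_k)$ is at most $1$. Jensen's inequality yields
\begin{equation}\label{jensen}
    \E\ln\frac{q(x)}{\prod_{k=1}^ng_\delta(\xi_k)}\le\E\Lambda(x).
\end{equation}

{\it Step 4: evaluation of the left hand side.} By \eqref{EL},
\[
    \frac{|\eta_k|^2-|\xi_k|^2}{2\delta}
    =2z_k\cdot v_k+\delta\,\bar u_k\cdot v_k+\frac\delta2\,|\bar u_k|^2+\bar u_k\cdot z_k .
\]
We sum each of the four terms over $1\le k<n$. Summation by parts, the identity
$\delta\bar u_k=v_{k+1}-v_{k-1}$, convexity and the trapezoidal rule give, respectively,
\begin{align*}
   \sum_{k<n}2z_k\cdot v_k&=2x_n\cdot v_n-\delta\sum_{k\le n}x_k\cdot\nabla Q(x_k),\\
   \sum_{k<n}\delta\,\bar u_k\cdot v_k&=v_n\cdot v_{n-1},\\
   \sum_{k<n}\frac\delta2\,|\bar u_k|^2&\le\frac\delta2\sum_{k\le n}|\nabla Q(x_k)|^2,\\
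   \sum_{k<n}\bar u_k\cdot z_k&\le Q(x_n)-Q(x_1)+c\sum_{k<n}\min\{|z_k|^2,|z_k|^3\}.
\end{align*}
Since $z_k=\delta v_k-\xi_k$, the last minimum is at most $4\delta^2|v_k|^2+8|\xi_k|^3$. By
\eqref{kin}, the sum of these minima has expectation at most $c\,n\delta^{3/2}+c_\delta$.
By \eqref{mom}, all boundary terms, including $\ln(g_\delta(x_1)/g_\delta(\xi_n))$, have
expectations bounded in absolute value by $c_\delta$. Finally,
\[
    \ln\det\Bigl(\Id+\frac\delta2\nabla^2Q\Bigr)\ge\frac\delta2\,\Delta Q-c\,\delta^2 .
\]
Therefore the left hand side of \eqref{jensen} is at least
\[
    \delta\sum_{k=1}^n\E\Bigl[x_k\cdot\nabla Q(x_k)-\frac12|\nabla Q(x_k)|^2
    +\frac12\Delta Q(x_k)\Bigr]-c\,n\delta^{3/2}-c_\delta .
\]
Subtracting $\E\Lambda(x)$ and dividing by two, we arrive at \eqref{key}.
\end{proof}

\begin{proof}[ of Proposition \ref{p:stab}]
Let $V$ be smooth and compactly supported. Consider the Ornstein--Uhlenbeck semigroup
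\[
    R_\tau\varphi(x):=\int\varphi\bigl(e^{-\tau/2}x+\sqrt{1-e^{-\tau}}\,y\bigr)\,\gamma(dy)
\]
with generator $\LL=\frac18\Delta-\frac12\,x\cdot\nabla$, and put
\[
    V_\tau:=-\tfrac12\ln R_\tau e^{-2V},\qquad Q_\tau(x):=|x|^2+V_\tau(x).
\]
A direct calculation shows that
\[
    \partial_\tau Q_\tau=\LL V_\tau-\tfrac14|\nabla V_\tau|^2=\cA Q_\tau .
\]
The functions $V_\tau$ and their spatial derivatives up to order three are bounded uniformly in
$\tau\ge0$. So is $\partial_\tau V_\tau$, since $\LL e^{-2V}$ has compact support.

Hence $m(\tau):=\E\min S_{Q_\tau}$ is a Lipschitz function. Use the minimizer for $Q_\tau$ as a
competitor for $Q_{\tau+s}$ and let $s\searrow0$. By \eqref{key}, we get
$m'(\tau)\le c\,n\delta^{3/2}+c_\delta$ for almost all $\tau$. Thus
\begin{equation}\label{flow}
    m(0)\ge m(\tau)-\tau\,(c\,n\delta^{3/2}+c_\delta).
\end{equation}
We have $|\nabla V_\tau|\le\alpha_\tau:=c\,e^{-\tau/2}$, whence
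$Q_\tau(x)\ge(1-\alpha_\tau)|x|^2+V_\tau(0)-\alpha_\tau$. When $\alpha_\tau<1$, this and
\eqref{quad} give
\begin{equation}\label{end}
    m(\tau)\ge n\delta\Bigl[\frac{(1-\alpha_\tau)\,d}{\sqrt{4+\delta^2}}
    +V_\tau(0)-\alpha_\tau\Bigr]-c_\delta .
\end{equation}
Now take a stationary approximation with deviation law $\rho$ and finite energy $A$. Substitute
$x_k=X(k\delta)$ and $\xi_k=W((k+1)\delta)-W(k\delta)$ into $S_{Q_0}$. For $k<n$ the vector
$x_{k+1}-x_k+\xi_k$ is an increment of $f$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{start}
    m(0)\le n\delta\Bigl[A+\int Q_0\,d\rho\Bigr]+2d+\frac2\delta\int|x|^2\rho(dx).
\end{equation}
Combine \eqref{flow}, \eqref{end} and \eqref{start}, and divide by $n\delta$. Let first
$n\to\infty$, then $\delta\to0$, and then $\tau\to\infty$. We obtain
\[
    A+\int|x|^2\rho(dx)\ge\frac d2+\frac12\Bigl[\int(-2V)\,d\rho-\ln\int e^{-2V}d\gamma\Bigr].
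\]
By the variational formula for relative entropy, the supremum of the bracket over $V$ is
$H(\rho\,|\,\gamma)$.
\end{proof}

\begin{proof}[ of Theorem \ref{t:main}]
Only \eqref{lower} remains to be proved, and we may assume $J(\rho)<\infty$. Suppose first that
$\rho$ has finite second moment. Since
\[
    H(\rho\,|\,\gamma)=-h(\rho)+2\int|x|^2\rho(dx)+\frac d2\ln\frac\pi2\,,
\]
Proposition \ref{p:stab} says that
\[
    J(\rho)\ge\frac d4\,\ln\frac e{4N(\rho)}\,.
\]
In particular, $N(\rho)>0$. Replace $W(t)$ and $f(t)$ by $aW(t/a^2)$ and $af(t/a^2)$. This shows
that dilation of $\rho$ by $a$ divides $J$ by $a^2$, while it multiplies $N$ by $a^2$. So we may
assume $N(\rho)=1/4$, and then the last inequality is \eqref{lower}.

In the general case, let $f$ be a stationary approximation with deviation law $\rho$ and finite
energy $A$. Let $\Theta_R(x)$ be the difference between $x$ and its nearest point in the ball
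$\{|y|\le R\}$. The map $\Theta_R$ is $1$-Lipschitz. Put
\[
    w_R(t):=\int_t^{t+1}\Theta_R(X(s))\,ds .
\]
Then $f-w_R$ is a stationary approximation. We have $|w_R'(t)|\le|X(t+1)-X(t)|$, and almost
surely $w_R$ vanishes on $[0,1]$ for large $R$. By dominated convergence, the energy of $f-w_R$
tends to $A$.

The variable $Y:=\max_{0\le s\le1}|X(s)-X(0)|$ is square integrable, and
\[
    |X(0)-w_R(0)|\le\min\{R+Y,\ |X(0)|+2Y\}.
\]
So the new deviation laws $\rho_R$ have finite second moments. They converge weakly to $\rho$,
and the integrals \eqref{logmom} converge as well. Relative entropy with respect to the density
$\mathrm{const}\cdot(1+|x|)^{-d-1}$ is lower semicontinuous, hence
$\limsup_Rh(\rho_R)\le h(\rho)$. Applying \eqref{lower} to $\rho_R$ and letting $R\to\infty$, we
get $A\ge d/(16N(\rho))$.
\end{proof}

\section{Application to random small balls and quantization}\label{s:balls}

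Let $\|w\|:=\max_{0\le t\le1}|w(t)|$. Recall that $-\ln\P(\|W\|\le r)\sim\KK_0\,r^{-2}$, as
$r\to0$, where $\KK_0$ is the principal Dirichlet eigenvalue of $-\frac12\Delta$ in the unit
ball. For $d=1$ we have $\KK_0=\pi^2/8$. Let $B$ be an independent copy of $W$, and for
$\sigma>0$ let
\[
    \ell_\sigma(r):=-\ln\P\bigl(\|\sigma B-W\|\le r\ \big|\ W\bigr).
\]
Quantities of this kind were studied in \cite{DL} for $\sigma=1$, and in \cite{Lv} for
general $\sigma$ in dimension one.

\begin{prop}\label{p:balls}
If $K>\bigl(1+\sigma^2+\frac1{4\sigma^2}\bigr)\KK_0$, then $\P(r^2\ell_\sigma(r)\le K)\to1$, as
$r\to0$.
\end{prop}

Dereich and Lifshits \cite[Theorem 6.1 and Remark 6.2]{DL} proved that $r^2\ell_1(r)$ converges
almost surely to a constant $\KK\in[2\KK_0,8\KK_0]$. For $d=1$, consider the quantization errors
\[
    D_p(R):=\inf\Bigl\{\bigl(\E\min_{w\in C}\|W-w\|^p\bigr)^{1/p}:\
    C\subset\mathbb C[0,1],\ \#C\le e^R\Bigr\}.
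\]
Dereich and Scheutzow \cite[Theorem 1.1 and the discussion after it]{DS} showed that
$D_p(R)\sim\KK_{\rm q}R^{-1/2}$ for every $p\in(0,\infty)$, with a constant
$\KK_{\rm q}\in[\pi/\sqrt8,\pi]$ independent of $p$.

\begin{cor}\label{c:balls}
We have $2\KK_0\le\KK\le\frac94\KK_0$ and $\pi/\sqrt8\le\KK_{\rm q}\le\pi/2$.
\end{cor}

\begin{proof}[ of Proposition \ref{p:balls}]
Put
\[
    \pi_T(x):=\P\bigl(|x+\sigma B(t)-W(t)|\le1\text{ for all }t\le T\ \big|\ W\bigr).
\]
We apply the inequality $\Psi(\eps)\le\Psi(1/2)$ of Proposition \ref{p:interp} with
\[
   \eps=\frac{\sigma^2}{1+2\sigma^2}\,,\qquad L=3,\qquad n\delta=\frac T{1-2\eps}\,,\qquad
   Q_k(x)=a\,(|x|_L-1)_+ .
\]
In the integral \eqref{Z} we may think of $x_k$ as
$x_0+\sqrt\eps\,B(k\delta)-\sqrt{1-2\eps}\,W(k\delta)$. Let $a\to\infty$, and then let
$n=2^i\to\infty$ with $n\delta$ fixed. Both limits are monotone. The closed unit balls centered
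on $3\Z^d$ are disjoint, so a continuous path in their union stays in one of them. After
Brownian scaling we obtain
\begin{align*}
   -2\eps\;\E\ln\Bigl(3^{-d}\int_{\R^d}\pi_T(x)\,dx\Bigr)
   &\le-\ln\Bigl(3^{-d}\int_{\R^d}\P\Bigl(\max_{t\le n\delta/2}|x+W(t)|\le1\Bigr)dx\Bigr)\\
   &=\frac{(\KK_0+o(1))\,T}{2(1-2\eps)}\,,\qquad T\to\infty .
\end{align*}
Notice that $3^{-d}\int\pi_T\,dx\le\sup_x\pi_T(x)$. As observed in \cite{DL}, the process
$-\ln\sup_x\pi_T(x)$ is superadditive by the Markov property. By Kingman's theorem, almost
surely
\begin{equation}\label{free}
   \lim_{T\to\infty}\frac{-\ln\sup_x\pi_T(x)}T\le\frac{\KK_0}{4\eps(1-2\eps)}
   =\Bigl(1+\sigma^2+\frac1{4\sigma^2}\Bigr)\KK_0 .
\end{equation}
It remains to fix the starting point. For $\alpha>0$ the variable
\[
    \zeta:=\inf_{|x|\le1}\P\Bigl(\max_{t\le1}|\sigma B(t)-W(t)-tx|<\alpha\ \Big|\ W\Bigr)
\]
is almost surely positive, by the full support of Wiener measure and compactness. If
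$\widetilde\pi_T$ is built from $W(1+\cdot)-W(1)$ instead of $W$, then
\[
    \P\Bigl(\max_{t\le T+1}|\sigma B(t)-W(t)|\le1+\alpha\ \Big|\ W\Bigr)
    \ge\zeta\,\sup_x\widetilde\pi_T(x).
\]
The left hand side has the same law as $\exp(-\ell_\sigma(r))$ with $r=(1+\alpha)/\sqrt{T+1}$.
For small $\alpha$ the assertion now follows from \eqref{free}.
\end{proof}

\begin{proof}[ of Corollary \ref{c:balls}]
The lower bounds are those quoted above. The upper bound for $\KK$ is Proposition
\ref{p:balls} with $\sigma=1$.

For quantization, the best choice is $\sigma^2=1/2$, which gives the threshold
$2\KK_0=\pi^2/4$. Let $a>\pi/2$. Take $\lfloor e^R/2\rfloor$ independent copies of $B/\sqrt2$.
By Proposition \ref{p:balls} with $\pi^2/4<K<a^2$, one of them lies within distance $aR^{-1/2}$
of $W$ with probability tending to one. Add $\lfloor e^R/2\rfloor$ deterministic functions with
root mean square error $O(R^{-1/2})$; they exist by the asymptotics of $D_2$. By the
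Cauchy--Schwarz inequality, the expected error of the resulting random set is at most
$(a+o(1))R^{-1/2}$. Some realization of this set is at least as good, so $\KK_{\rm q}\le a$.
\end{proof}

\section{Addendum: Proof of Proposition \ref{p:stat}}\label{s:add}

\begin{proof}[ of Proposition \ref{p:stat}]
(a) We may assume that $A_n:=T_n^{-1}\E\int_0^{T_n}|f_n'|^2dt$ converges to $A$. Continue $f_n$
beyond $T_n$ as a constant, and $W$ as a Wiener process. Let $U_n$ be uniform on $[0,T_n]$ and
independent of $(W,f_n)$. Put
\[
    \widehat W_n(t):=W(U_n+t)-W(U_n),\qquad\widehat f_n(t):=f_n(U_n+t)-W(U_n).
\]
Then $\widehat W_n$ is a Wiener process, the law of $\widehat f_n(0)$ tends to $\rho$, and
$\E\int_0^S|\widehat f_n'|^2dt\le SA_n$ for every $S$. Hence the pairs
$(\widehat W_n,\widehat f_n)$ are tight for locally uniform convergence. Replacing $U_n$ by
$U_n+s$ changes their law by at most $s/T_n$ in total variation. So every limit point is a
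stationary approximation with deviation law $\rho$. By lower semicontinuity its energy is at
most $A$.

(b) The quantity $\EE_T^*:=\inf_f\EE_T(f)$ is a lower semicontinuous function of the path $W$.
It is nondecreasing in $T$. Since the endpoints are free, it is superadditive with respect to
the time interval. Every stationary approximation is a competitor, so $\E\EE_T^*\le T\,\CC(Q)$.
By Kingman's theorem and ergodicity of the increments of $W$, the ratio $\EE_T^*/T$ converges
almost surely and in $L_1$ to a constant $c_*\le\CC(Q)$.

Conversely, choose measurably $f_n$ with $\EE_n(f_n)\le\EE_n^*+1$. The integrals of $Q$ against
the time-averaged deviation laws of $f_n$ are bounded, so these laws are tight. Let $\rho$ be a
limit point. By (a) and lower semicontinuity of $Q$, there is a stationary approximation with
deviation law $\rho$ whose energy is at most $c_*-\int Q\,d\rho$. Thus $c_*=\CC(Q)$, and the
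infimum in \eqref{CQ} is attained.
\end{proof}

\section{Concluding remark}

Theorem \ref{t:main} determines $J(\rho)$ only when its two bounds meet. We do not have an exact
formula for a general law, and we have not shown that equality in \eqref{upper} or in
\eqref{lower} alone forces $\rho$ to be Gaussian. Both proofs also rely on the independence of
increments of $W$. It would be interesting to find their analogues for fractional Brownian
motion, for which \cite{KL} supplies the quadratic case.

\end{document}
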